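# Steady Navier–Stokes flow past obstacles in the hyperbolic plane with arbitrarily large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Czubak constructed small nontrivial steady Navier–Stokes flows outside a disk in the hyperbolic plane. We solve the exterior problem without any smallness assumption. The velocity on the obstacles, the force, and the normal velocity on the circle at infinity can be prescribed arbitrarily in the energy class, subject only to conservation of mass. This holds on every complete simply connected surface of pinched negative curvature. On the hyperbolic plane we also construct, at every Reynolds number, flows past obstacles that approach a prescribed non-decaying stream.

## 1. Known and new results

Let $M$ be a smooth, complete, simply connected surface with curvature $-A^2\le K\le -a^2<0$, for example $\mathbb H^2(-a^2)$. Let $\Omega\subset M$ be the complement of $N\ge1$ disjoint compact obstacles. Each is the closure of a Lipschitz domain bounded by a Jordan curve $\Gamma_j$. Put $\Gamma=\Gamma_1\cup\dots\cup\Gamma_N$. For $\nu>0$ we study
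$$-2\nu\operatorname{div}\operatorname{Def}u+\nabla_uu+dp=f,\quad d^*u=0\ \text{ in }\Omega,\qquad u=b\ \text{ on }\Gamma. \tag{NS}$$
Velocities are 1-forms, and the equations hold in distributions with $p\in L^2_{loc}$. We write $H^1$ for the intrinsic Sobolev space on $\Omega$ and $H^{-1}$ for the dual of $H^1_0$.

### Previous results

Chan and Czubak [4] treat $M=\mathbb H^2(-a^2)$, one geodesic disk as obstacle, and $b=f=0$. From each nonzero $L^2$ harmonic form $dF$ they construct a nonzero $H^1_0$ solution of the Stokes system. If $\|dF\|_{L^2}$ is **small**, they also construct one of (NS). To my knowledge this is the best existence result for this problem. Decay at infinity is studied in [2]. Such solutions exist because compactly supported solenoidal fields are not dense among solenoidal $H^1_0$ fields [3, 5]. Heywood [7] discovered this phenomenon in certain Euclidean domains.

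In bounded Euclidean plane domains, Korobkov, Pileckas and Russo [8] proved existence for arbitrary fluxes with zero sum. Zhang [15] extended this to Lipschitz domains and energy-class data.

In Euclidean exterior plane domains without symmetry, existence is known for zero total flux [9] or small flux [12], without control of the limit at infinity. A nonzero limit can be prescribed for small data [6]. Flow past an obstacle at large Reynolds number is open there; see [10].

### New results

By uniformization and the Ahlfors–Yau Schwarz lemma [14], $M$ is the unit disk $\mathbb D$ with a metric $g=\lambda^2|dx|^2$, where
$$\lambda_0/A\le\lambda\le\lambda_0/a,\qquad \lambda_0=2/(1-|x|^2).$$
Thus $\Omega$ is a bounded Lipschitz plane domain with one additional boundary component, the circle at infinity $\Gamma_0=\partial\mathbb D$. Let $n$ be its outward normal.

We identify $u_1dx^1+u_2dx^2$ with the vector field $(u_1,u_2)$. The $L^2$ norm, fluxes and the condition $d^*u=0$ are conformally invariant. So a solenoidal $u\in H^1$ is a Euclidean solenoidal $L^2$ field, and has a normal trace
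$$\gamma u=(u\cdot n)|_{\Gamma_0}\in H^{-1/2}(\Gamma_0).$$
Call $(b,\mu,f)\in H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma_0)\times H^{-1}$ *admissible* if
$$\int_\Gamma b\cdot n\,ds+\langle\mu,1\rangle=0 .$$
By the divergence theorem, this condition is necessary for the existence of a solution $u\in H^1$ with $\gamma u=\mu$. It places no restriction on $b$ alone.

**Theorem 1.** *Let $\nu>0$.*

1. *For all admissible data, (NS) has a solution $u\in H^1$ with $\gamma u=\mu$.*
2. *If a sequence of admissible data converges, then any sequence of corresponding solutions has a subsequence converging in $H^1$ to a solution for the limiting data.*
3. *For sufficiently small data, the solution is unique in all of $H^1$.*

The next statement removes the smallness assumption in [4].

**Corollary 2.** *Let $b=f=0$, and let $\mathbb F$ be the space of $L^2$ harmonic 1-forms on $M$. Extend solutions by zero across the obstacles. Then orthogonal projection $L^2(M)\to\mathbb F$ maps the set of $H^1_0$ solutions of (NS) **onto** $\mathbb F$. In particular, there are solutions of arbitrarily large energy. On $H^1_0$ solutions of the Stokes system, this projection is a linear isomorphism onto $\mathbb F$.*

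Our second theorem goes beyond finite energy. Write $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\rho(x)=\log\frac{1+|x|}{1-|x|}$. A *bounded potential flow* is a field $h=\nabla^\perp\psi$ with $\psi$ harmonic in $\mathbb D$ and with bounded speed $|h|_g=|h|/\lambda$.

**Theorem 3.** *Let $M=\mathbb H^2(-a^2)$ and $\nu>0$. Let $h=\nabla^\perp\psi$ be a bounded potential flow with $\psi=o(\rho)$ as $\rho\to\infty$. For all admissible data $(b,\mu,0)$, (NS) has a solution with*
$$u-h\in H^1,\qquad \gamma(u-h)=\mu,\qquad |u-h|_g\to0\ \text{ at infinity}.$$

Every potential flow whose speed tends to zero satisfies the hypothesis. So does $\psi=c\arg z$ in the half-plane model, for every $c\in\mathbb R$. This stream runs along a geodesic with constant speed $a|c|$. I do not treat stream functions of linear growth, and I make no uniqueness claim for large data.

### Method

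We use Leray's argument by contradiction [11]. The constancy of the limiting pressure on a wall is due to Kapitanskii–Pileckas and Amick [1]. The idea of examining levels of the total head just below its maximum is from [8]. Lipschitz collars and a correction for rough forces also appear in [15].

We do not invoke these existence theorems. In our setting the viscous operator degenerates at $\Gamma_0$ and the Sobolev embeddings are not compact. We show that the circle at infinity nevertheless acts as one more wall for the limiting Euler flow, and we replace the analysis of level curves by a single integral inequality. Theorem 3 also needs a weighted $L^1$ estimate for the vorticity.

## 2. The equations in the disk

From now on, differential operators, integrals and the spaces $L^q$, $W^{k,q}$ are Euclidean. Integrals are over $\Omega$ unless indicated. The symbol $H^1$ keeps its intrinsic meaning.

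The function $\log(\lambda/\lambda_0)$ is bounded and has Laplacian $O(\lambda^2)$. Interior estimates give $|\nabla\log\lambda|\le C\lambda$, so the Christoffel symbols are $O(\lambda)$. Hence the $H^1$ norm is equivalent to
$$\|u\|=\Big(\int |u|^2+\lambda^{-2}|Du|^2\Big)^{1/2}.$$
Apply the Sobolev inequality near $\Gamma$ and on Whitney disks of $\mathbb D$, and sum. This gives
$$\|\lambda^{-1/2}u\|_{L^4}\le C\|u\|. \tag{1}$$

Put $\kappa=-2K$ and $\omega_u=\lambda^{-2}\operatorname{curl}u$. For solenoidal $u$ we have
$$-2\operatorname{div}\operatorname{Def}u=d^*du-2Ku=-\nabla^\perp\omega_u+\kappa u,\qquad \nabla_uu=\omega_uu^\perp+\tfrac12\nabla|u|_g^2,$$
where the left sides are the intrinsic expressions in (NS). Define
$$[u,\varphi]=\int\lambda^2\omega_u\omega_\varphi+\kappa\,u\cdot\varphi,\qquad T(u,v,\varphi)=\int\omega_u\,v^\perp\cdot\varphi .$$
Let $\mathcal V$ be the space of solenoidal fields in $C_c^\infty(\Omega)$, and $V$ its closure in $H^1$. By de Rham's lemma, the momentum equation is equivalent to
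$$\nu[u,\varphi]+T(u,u,\varphi)=\langle f,\varphi\rangle\qquad(\varphi\in\mathcal V).$$

The form $T$ is antisymmetric in its last two arguments, and
$$|T(u,v,\varphi)|\le\|\lambda\omega_u\|_{L^2}\,\big\|\lambda^{-1}|v||\varphi|\big\|_{L^2}. \tag{2}$$
The first factor is at most $C\|u\|$. The second is at most $C\|v\|\|\varphi\|$, and also at most $\|v\|\sup(|\varphi|/\lambda)$. Moreover,
$$u_k\rightharpoonup u,\ \ v_k\rightharpoonup v,\ \ \varphi_k\to\varphi\ \text{ in }H^1\quad\Longrightarrow\quad T(u_k,v_k,\varphi_k)\to T(u,v,\varphi). \tag{3}$$
Indeed, by (2) we may replace $\varphi_k$ by $\varphi$. The contribution of $\{|x|>r\}$ is uniformly small as $r\to1$, since $\lambda^{-1/2}\varphi\in L^4$. On the rest of $\Omega$, Rellich's theorem gives $v_k\to v$ in $L^4$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $R\ge1$, the function $\chi_R=\chi(\rho/R)$ satisfies
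$$|\nabla\chi_R|\le C\lambda/R,\qquad |D^2\chi_R|\le C\lambda^2/R. \tag{4}$$
Choose $x_j$ inside the $j$th obstacle, and put
$$S_j=\tfrac1{2\pi}\nabla\log|x-x_j|\quad(1\le j\le N),\qquad S_0=0.$$
These fields are solenoidal and smooth up to $\Gamma\cup\Gamma_0$. For $j\ge1$, the flux of $S_j$ is $1$ through $\Gamma_0$, $-1$ through $\Gamma_j$, and $0$ through the other components.

**Lemma 4.**

(a) *We have $V=\{w\in H^1:\operatorname{div}w=0,\ w|_\Gamma=0,\ \gamma w=0\}$. The norm $|w|_V=[w,w]^{1/2}$ is equivalent to $\|w\|$ on $V$.*

(b) *For admissible data there is exactly one solenoidal $U\in H^1$ with $U|_\Gamma=b$, $\gamma U=\mu$, and $\nu[U,\varphi]=\langle f,\varphi\rangle$ for all $\varphi\in V$. This Stokes solution is a bounded linear function of the data.*

*Proof.* (a) The set on the right is closed and contains $\mathcal V$. Conversely, let $w$ belong to it. Its extension by zero is solenoidal in $\mathbb R^2$, so $w=\nabla^\perp\phi$ with $\phi\in W^{1,2}_0(\mathbb D)$. Hardy's inequality gives $\lambda\phi\in L^2$. By (4),
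$$\|\nabla^\perp(\chi_R\phi)\|^2\le C\int_{\rho>R}\lambda^2\phi^2+|w|^2+\lambda^{-2}|Dw|^2\to0 .$$
For large $R$, the field $\nabla^\perp((1-\chi_R)\phi)$ is solenoidal and lies in $W_0^{1,2}$ of the Lipschitz domain $\Omega\cap\{\rho<3R\}$. Such a field is a $W^{1,2}$ limit of smooth solenoidal fields compactly supported in that domain [13, Ch. I, Theorem 1.6]. Hence $w\in V$.

For $w\in\mathcal V$, Bochner's formula gives $[w,w]=\int(|\nabla^gw|_g^2-K|w|_g^2)\,dV_g$. This proves the equivalence of norms.

(b) Let $c=\langle\mu,1\rangle$. Let $F\in W^{1,2}(\mathbb D)$ be harmonic with the mean-zero Neumann datum $\mu-c\gamma S_1$. Interior estimates on Whitney disks give $\|\nabla F\|\le C\|\nabla F\|_{L^2(\mathbb D)}$. So $E=\nabla F+cS_1$ lies in $H^1$, and $\gamma E=\mu$.

By admissibility, $b-E|_\Gamma$ has zero total flux. It therefore has a solenoidal $W^{1,2}$ extension vanishing near $\Gamma_0$, with a norm bound. Add this extension to $E$. Then add the element of $V$, given by the Riesz theorem, that enforces the equation. Uniqueness follows from (a). ∎

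Consequently, the solutions in Theorem 1 are exactly the fields $u=U+w$ with $w\in V$ and
$$\nu[w,\varphi]+T(U+w,U+w,\varphi)=0\qquad(\varphi\in V). \tag{5}$$

## 3. Functions with constant boundary values

Let $\ell(x)$ be the Euclidean distance from $x$ to $\Gamma\cup\Gamma_0$. Moving along a smooth transversal vector field gives bi-Lipschitz collars
$$X_j:S^1\times[0,1]\to\overline\Omega,\qquad X_j(S^1\times\{0\})=\Gamma_j\qquad(0\le j\le N).$$
Their images are disjoint neighbourhoods of the $\Gamma_j$ in $\overline\Omega$, and $\ell(X_j(s,y))$ is comparable to $y$. Put
$$\Gamma_j^y=X_j(S^1\times\{y\}),\qquad C_j^y=X_j(S^1\times(0,y]),\qquad \Omega^y=\Omega\setminus\bigcup_{j=0}^NC_j^y .$$

**Lemma 5.** *Let $\Xi\in W^{1,4/3}(\Omega)$ satisfy $|\nabla\Xi|/\ell\in L^1$.*

(a) *The trace of $\Xi$ on each $\Gamma_j$, $0\le j\le N$, is a constant $c_j$. For every $\delta\in(0,1)$, the set of $y\in(0,\delta)$ with $\max_j\|\Xi-c_j\|_{L^\infty(\Gamma_j^y)}<\delta$ has positive measure.*

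(b) *Let $U$ be the sum of a solenoidal $H^1$ field and a bounded potential flow. Put $\mathcal F_j=\int_{\Gamma_j}U\cdot n\,ds$. If $|\nabla\Xi||U|\in L^1$, then*
$$\int\nabla\Xi\cdot U=\sum_{j=1}^N(c_j-c_0)\mathcal F_j .$$

*Proof.* (a) Put $m(y)=\sum_j\int_{S^1}|\nabla(\Xi\circ X_j)(s,y)|\,ds$. Then $\int_0^1m(y)\,dy/y<\infty$, so the essential lower limit of $m$ at $0$ is zero.

The mean $c_j(y)$ of $\Xi\circ X_j(\cdot,y)$ has an integrable derivative, so it has a limit $c_j$ as $y\to0$. For almost every $y$,
$$\|\Xi-c_j\|_{L^\infty(\Gamma_j^y)}\le m(y)+|c_j(y)-c_j| .$$
This gives the second assertion. The first follows because $\Xi\circ X_j(\cdot,y)$ converges to the trace in $L^1(S^1)$.

(b) The field $U+\sum_{j\ge1}\mathcal F_jS_j$ has zero flux around each obstacle, so it equals $\nabla^\perp\phi$ for some $\phi$. The divergence theorem gives $\int\nabla\Xi\cdot S_j=c_0-c_j$. It remains to show that $\int\nabla\Xi\cdot\nabla^\perp\phi=0$.

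By (1), $\nabla\phi$ is the sum of a field $O(\lambda)$ and a field in $\lambda^{1/2}L^4$. By Morrey's inequality, $\phi$ is bounded near $\Gamma$ and has uniformly bounded oscillation on Whitney disks near $\Gamma_0$. Chaining these disks along radii gives $|\phi|\le C(1+|\log\ell|)$.

Use the logarithmic cutoff $\beta_k=\min\{1,(2+k^{-1}\log\ell)_+\}$, in the manner of Hopf. Since $\beta_k\phi\in W^{1,4}$ has compact support,
$$0=\int\nabla\Xi\cdot\nabla^\perp(\beta_k\phi)=\int\beta_k\nabla\Xi\cdot\nabla^\perp\phi+\int\phi\,\nabla\Xi\cdot\nabla^\perp\beta_k .$$
The gradient of $\beta_k$ is supported in $\{e^{-2k}\le\ell\le e^{-k}\}$ and is at most $1/(k\ell)$. The last integral is therefore bounded by $C\int_{\ell\le e^{-k}}|\nabla\Xi|/\ell$, which tends to zero. Dominated convergence finishes the proof. ∎

## 4. The a priori estimate

The following proposition says that solutions can be unbounded only through a loss of convergence at infinity.

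**Proposition 6.** *Let $U_k=Z_k+h_k$ and $U=Z+h$. Assume that the $Z_k$ are solenoidal and $Z_k\to Z$ in $H^1$. Assume that the $h_k$ are potential flows with $|h_k|\le C\lambda$ and $h_k\to h$ locally uniformly in $\mathbb D$. Let $\nu_k\ge\nu$ and $w_k\in V$ satisfy*
$$\nu_k[w_k,\varphi]+T(U_k+w_k,U_k+w_k,\varphi)=0\qquad(\varphi\in V). \tag{6}$$
*Suppose that $J_k=|w_k|_V\to\infty$ and $v_k=w_k/J_k\rightharpoonup v$ in $V$. Then it is impossible that*
$$T(v_k,v_k,U_k)\to T(v,v,U). \tag{$*$}$$

*Proof.* Assume $(*)$. We pass to subsequences freely. Put
$$\varepsilon_k=1/J_k,\qquad \sigma_k=\omega_{v_k},\qquad \sigma=\omega_v,\qquad \hat u_k=v_k+\varepsilon_kU_k .$$
Then (6) reads
$$\varepsilon_k\nu_k[v_k,\varphi]+T(\hat u_k,\hat u_k,\varphi)=0\qquad(\varphi\in V). \tag{7}$$

**Step 1: the Euler limit.** Take $\varphi=v_k$. Antisymmetry and (2) give $\nu_k=T(v_k,v_k,U_k)+O(\varepsilon_k)$. Hence $\nu_k$ is bounded, and $T(v,v,U)\ge\nu$.

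Letting $k\to\infty$ in (7) gives $T(v,v,\varphi)=0$ for $\varphi\in\mathcal V$. So there is a function $\Phi$, the total head, with
$$\nabla\Phi=-\sigma v^\perp,\qquad\text{and hence}\qquad v\cdot\nabla\Phi=0\ \text{ a.e.} \tag{8}$$
Since $\lambda\sigma\in L^2$ and $v/\lambda\in L^4$, we have $\Phi\in W^{1,4/3}(\Omega)$.

We also have $|\nabla\Phi|/\ell\in L^1$. Near $\Gamma$, this follows from Hardy's inequality, which gives $v/\ell\in L^2$ there. Near $\Gamma_0$, it follows from $|\nabla\Phi|/\ell\le C\lambda|\sigma||v|$.

Let $c_0,\dots,c_N$ be the boundary constants of $\Phi$ given by Lemma 5, and let $\mathcal F_j$ be the fluxes of $U$. By (2), $|\nabla\Phi||U|\in L^1$. Therefore
$$0<\nu\le T(v,v,U)=-\sum_{j=1}^N(c_j-c_0)\mathcal F_j .$$
So the $c_j$ are not all equal. Add a constant to $\Phi$ so that $\max_jc_j=0$.

**Step 2: approximate heads.** By (7) there is $P_k\in L^2_{loc}$ with
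$$\nabla P_k-\varepsilon_k\nu_k\nabla^\perp\sigma_k=-\sigma_kv_k^\perp+\varepsilon_kr_k,\qquad r_k=-\nu_k\kappa v_k-\sigma_kU_k^\perp-\omega_{U_k}\hat u_k^\perp. \tag{9}$$
The functions $\lambda\sigma_k$ and $\lambda\omega_{U_k}$ are bounded in $L^2$. The fields $v_k/\lambda$ and $U_k/\lambda$ are bounded in $L^4$. Thus $r_k$ and $\sigma_kv_k$ are bounded in $L^{4/3}$.

Extend $r_k$ by zero, and let $\pi_k$ be the Newtonian potential solving $\Delta\pi_k=\operatorname{div}r_k$. By the Calderón–Zygmund inequality, $\pi_k$ is bounded in $W^{1,4/3}(\mathbb D)$. So we may assume $\pi_k\to\pi_\infty$ in $L^3$. Since $v_k\to v$ in $L^6_{loc}$,
$$\pi_kv_k\to\pi_\infty v\quad\text{in }L^2_{loc}. \tag{10}$$

Put $\Phi_k=P_k-\varepsilon_k\pi_k$ and
$$Y_k=\nabla\Phi_k+\sigma_kv_k^\perp=\varepsilon_k(\nu_k\nabla^\perp\sigma_k+r_k-\nabla\pi_k).$$
Then $\operatorname{div}Y_k=0$, and $Y_k\to0$ in $W^{-1,2}_{loc}$. In particular,
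$$\Delta\Phi_k=-\operatorname{div}(\sigma_kv_k^\perp). \tag{11}$$

For each fixed $k$, taking the curl of (9) and using elliptic regularity gives $\sigma_k\in W^{1,4/3}_{loc}\subset L^4_{loc}$. Hence $\sigma_kv_k\in L^3_{loc}$. By (11), $\Phi_k\in W^{1,3}_{loc}$, so $\Phi_k$ is continuous.

Normalize $P_k$ so that $\Phi_k$ and $\Phi$ have the same mean on a fixed small disk. Since $\nabla\Phi_k$ is bounded in $W^{-1,2}_{loc}$, Nečas's inequality bounds $\Phi_k$ in $L^2_{loc}$. Interior estimates for (11) then bound it in $W^{1,4/3}_{loc}$. Also $\nabla\Phi_k\to\nabla\Phi$ in distributions. Thus $\Phi_k\to\Phi$ in $L^2_{loc}$, and we may assume convergence almost everywhere.

For every $\delta>0$, functions $q$ on $S^1$ satisfy
$$\|q\|_{L^\infty}\le\delta\|q'\|_{L^{4/3}}+C_\delta\|q\|_{L^1}.$$
Apply this to $(\Phi_k-\Phi)\circ X_j(\cdot,y)$ and integrate in $y$. It follows that $y\mapsto\|\Phi_k-\Phi\|_{L^\infty(\Gamma_j^y)}$ tends to zero in $L^1_{loc}(0,1)$. Along a subsequence,
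$$\max_j\|\Phi_k-\Phi\|_{L^\infty(\Gamma^y_j)}\to0\quad\text{for a.e. }y. \tag{12}$$

**Step 3: an inequality for the head.** Let $G:\mathbb R\to[0,1]$ be smooth, nondecreasing and nonconstant. Suppose that $G'$ has compact support in $\mathbb R\setminus\{c_0,\dots,c_N\}$, and put $L=\sup G'$. We claim that
$$\frac\nu L\int|\nabla G(\Phi)|^2\le-\int G(\Phi)\,\nabla\Phi\cdot U. \tag{13}$$

Choose open intervals $I_j\ni c_j$ on which $G$ is constant. By Lemma 5(a) and (12), there are arbitrarily small $y$ such that $\Phi_k(\Gamma_j^y)\subset I_j$ for all $j$ and all large $k$. Fix such a $y$ and define
$$\theta_k=G(\Phi_k)\ \text{ in }\Omega^y,\qquad \theta_k=G(c_j)\ \text{ in }C_j^y .$$
Define $\theta$ in the same way from $\Phi$.

For large $k$, continuity of $\Phi_k$ shows that $\theta_k$ is constant near each $\Gamma_j^y$. Thus $\theta_k\in W^{1,3}(\Omega)$, and its gradient is compactly supported in $\Omega^y$. Apply the same construction to a primitive of $tG'(t)$ in place of $G$. This gives $\eta_k\in W^{1,3}(\Omega)$ with $\nabla\eta_k=\Phi_k\nabla\theta_k$. Since $v_k\in V$,
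$$\int\Phi_k\,v_k\cdot\nabla\theta_k=\int v_k\cdot\nabla\eta_k=0. \tag{14}$$

Test (9) with $\theta_k\varphi$, where $\varphi\in\mathcal V$, and let $\varphi\to v_k$ in $H^1$. Multiplication by $\theta_k$ is continuous on $H^1$, because $\nabla\theta_k\in L^3$ has compact support. Using (14), we obtain
$$\varepsilon_k\nu_k[v_k,\theta_kv_k]+T(\hat u_k,\hat u_k,\theta_kv_k)=\int P_k\,v_k\cdot\nabla\theta_k=\varepsilon_k\int\pi_kv_k\cdot\nabla\theta_k .$$
Pointwise, $\hat u_k^\perp\cdot v_k=-\varepsilon_kv_k^\perp\cdot U_k$. Dividing by $\varepsilon_k$ therefore gives
$$\nu_k[v_k,\theta_kv_k]=T(v_k,v_k,\theta_kU_k)+\int\pi_kv_k\cdot\nabla\theta_k+O(\varepsilon_k). \tag{15}$$

We now bound the left side from below. We have $\operatorname{curl}(\theta_kv_k)=\theta_k\operatorname{curl}v_k-v_k^\perp\cdot\nabla\theta_k$. Since $\theta_k\ge0$ and $\kappa\ge0$,
$$[v_k,\theta_kv_k]\ge-\int\sigma_kv_k^\perp\cdot\nabla\theta_k=\int_{\Omega^y}G'(\Phi_k)|\nabla\Phi_k|^2-\int Y_k\cdot\nabla\theta_k .$$
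Fix a smooth $\theta_*$ equal to $G(c_j)$ near each $\Gamma_j$. Then $\theta_k-\theta_*$ has compact support. Since $Y_k\in L^3_{loc}$ is solenoidal,
$$\int Y_k\cdot\nabla\theta_k=\int Y_k\cdot\nabla\theta_*\to0 .$$
So (15) yields
$$\frac\nu L\int|\nabla\theta_k|^2\le T(v_k,v_k,\theta_kU_k)+\int\pi_kv_k\cdot\nabla\theta_k+o(1). \tag{16}$$

By (2) and (10), the right side is at most $C+C\|\nabla\theta_k\|_{L^2}$. Hence $\nabla\theta_k$ is bounded in $L^2$, and it converges weakly to $\nabla G(\Phi)$ in $L^2(\Omega^y)$. By (10) and (8),
$$\int\pi_kv_k\cdot\nabla\theta_k\to\int_{\Omega^y}\pi_\infty G'(\Phi)\,v\cdot\nabla\Phi=0 .$$

For the other term, write
$$T(v_k,v_k,\theta_kU_k)=G(c_0)\,T(v_k,v_k,U_k)+\int(\theta_k-G(c_0))\,\sigma_kv_k^\perp\cdot U_k .$$
The first summand converges by $(*)$. The integrand in the second vanishes on $C_0^y$. On $\Omega\setminus C_0^y$ we have $\sigma_k\rightharpoonup\sigma$ in $L^2$, while $v_k\to v$ and $U_k\to U$ in $L^4$. Also $\theta_k\to\theta$ boundedly almost everywhere. The sum therefore tends to $T(v,v,\theta U)$.

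Lower semicontinuity in (16) now gives
$$\frac\nu L\int_{\Omega^y}|\nabla G(\Phi)|^2\le-\int\theta\,\nabla\Phi\cdot U .$$
Let $y\to0$ through the allowed values. Monotone and dominated convergence prove (13).

**Step 4: contradiction.** Take $s>0$ so small that no $c_j$ lies in $[-2s,0)$. Put $G_s(t)=\chi(3+t/s)$. This function vanishes for $t\le-2s$, equals $1$ for $t\ge-s$, and has $G_s'\le C/s$.

Its primitive $\mathcal G_s(t)=\int_{-\infty}^tG_s$ satisfies $0\le\mathcal G_s(c_j)\le2s$, since $c_j\le0$. Apply (13), and then Lemma 5(b) to $\mathcal G_s(\Phi)$:
$$\int|\nabla G_s(\Phi)|^2\le\frac{C}{\nu s}\sum_{j=1}^N|\mathcal G_s(c_j)-\mathcal G_s(c_0)|\,|\mathcal F_j|\le C' .$$
Here $C'$ is independent of $s$.

Choose indices with $c_i<0=c_j$. The trace of $G_s(\Phi)$ is $0$ on $\Gamma_i$ and $1$ on $\Gamma_j$. The divergence theorem and the Cauchy–Schwarz inequality give
$$1=\int\nabla G_s(\Phi)\cdot(S_i-S_j)\le C\,\big|\{-2s\le\Phi<0\}\big|^{1/2}.$$
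As $s\downarrow0$, these sets decrease to the empty set. Since $\Omega$ has finite Euclidean area, their measures tend to zero. This is a contradiction. ∎

## 5. Proofs of Theorem 1 and Corollary 2

If $h_k=0$, then $(*)$ holds automatically by (3). So Proposition 6 has the following consequence.

**(B)** *If solenoidal fields $U_k$ converge in $H^1$ and $\nu_k\ge\nu$, then every sequence of solutions $w_k$ of (6) is bounded in $V$.*

**Existence.** Let $U$ be the Stokes solution. Let $V_m\subset V$ be increasing finite-dimensional subspaces with dense union. Define $Q_m:V_m\to V_m$ by
$$\nu[Q_mw,\varphi]=-T(U+w,U+w,\varphi)\qquad(\varphi\in V_m).$$
Fix $J>0$. Apply Brouwer's theorem to $Q_m$ followed by radial retraction onto $\{|w|_V\le J\}$. We obtain $w_m=t_mQ_mw_m$ with $|w_m|_V\le J$ and $t_m\in(0,1]$. Moreover, either $t_m=1$ or $|w_m|_V=J$.

Pass to a subsequence with $w_m\rightharpoonup w$ and $t_m\to t$. By (3),
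$$\nu[w,\varphi]+t\,T(U+w,U+w,\varphi)=0\qquad(\varphi\in V).$$
Testing the two equations with $w_m$ and $w$, and using (3) again, we get
$$\nu|w_m|_V^2=t_mT(U+w_m,w_m,U)\to t\,T(U+w,w,U)=\nu|w|_V^2. \tag{17}$$
Hence either $t=1$ and $w$ solves (5), or $|w|_V=J$ and $0<t<1$.

If (5) had no solution, the second case would occur for $J=1,2,\dots$. We would obtain an unbounded sequence of solutions of (6) with $U_k=U$ and viscosities $\nu/t\ge\nu$. This contradicts (B).

**Compactness.** If the data converge, their Stokes solutions satisfy $U_k\to U$ in $H^1$. Write the given solutions as $U_k+w_k$. By (B), a subsequence of $w_k$ converges weakly. By (3), its limit solves (5). The computation (17), with $U_k$ on the left and $t_m=t=1$, shows that the convergence is strong.

**Uniqueness.** Every solution of (5) satisfies
$$\nu|w|_V^2=T(U+w,w,U)\le C(\|U\|+|w|_V)\,|w|_V\|U\| .$$
If $\|U\|/\nu$ is small, every solution therefore has $\|u\|\le C\|U\|$. The difference $z=u-u'$ of two solutions lies in $V$, and
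$$\nu|z|_V^2=-T(z,u,z)\le C\|U\|\,|z|_V^2 .$$
Thus $z=0$ for small data. ∎

**Proof of Corollary 2.** The space $\mathbb F$ consists of the fields $\nabla F$ with $F\in W^{1,2}(\mathbb D)$ harmonic. The map $\nabla F\mapsto\gamma\nabla F$ is an isomorphism onto the mean-zero elements of $H^{-1/2}(\Gamma_0)$.

By (4), $H^1_0$ consists of the $H^1$ fields with zero trace on $\Gamma$. For solenoidal $u\in H^1_0$ and harmonic $\xi\in W^{1,2}(\mathbb D)$,
$$\int_{\mathbb D}(u-\nabla F)\cdot\nabla\xi=\langle\gamma u-\gamma\nabla F,\xi\rangle .$$
So $u$ projects to $\nabla F$ exactly when $\gamma u=\gamma\nabla F$. Now apply Theorem 1 and Lemma 4(b) to the data $(0,\gamma\nabla F,0)$. ∎

## 6. Proof of Theorem 3

Here $\lambda=\lambda_0/a$, and $\kappa=2a^2$ is constant.

**Step 1: approximation.** Put $\psi_k(x)=\psi((1-1/k)x)$ and $h_k=\nabla^\perp\psi_k$. Each $h_k$ is smooth on $\overline{\mathbb D}$, so it lies in $H^1$. Also $\psi_k\to\psi$ in $C^\infty_{loc}(\mathbb D)$. Since $\lambda$ and $\rho$ increase radially,
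$$|h_k|\le C\lambda,\qquad \delta(R):=\sup_k\sup_{\rho\ge R}\frac{|\psi_k|}{\rho}\to0\quad(R\to\infty).$$

The data $(b-h_k|_\Gamma,\mu,0)$ are admissible, because $h_k$ has zero flux around each obstacle. Their Stokes solutions $Z_k$ converge in $H^1$ to the Stokes solution $Z$ for $(b-h|_\Gamma,\mu,0)$.

Since $h_k$ is a gradient and $\kappa$ is constant, $[h_k,\varphi]=0$ for $\varphi\in V$. So $U_k=Z_k+h_k$ is the Stokes solution for $(b,\mu+\gamma h_k,0)$. Theorem 1 provides solutions $u_k=U_k+w_k\in H^1$ of (NS), and $w_k$ satisfies (6) with $\nu_k=\nu$.

We claim that $w_k$ is bounded in $V$. Otherwise, pass to a subsequence with $1\le J_k=|w_k|_V\to\infty$ and $v_k=w_k/J_k\rightharpoonup v$. We will verify $(*)$, contradicting Proposition 6.

**Step 2: vorticity estimates.** By interior regularity, $u_k$ is smooth in $\Omega$. Taking the curl of (NS) shows that $\omega_k=\omega_{u_k}$ satisfies
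$$-\nu\Delta\omega_k+\nu\kappa\lambda^2\omega_k+\operatorname{div}(\omega_ku_k)=0. \tag{18}$$
Kato's inequality gives
$$\nu\kappa\int\lambda^2|\omega_k|\,\xi\le\int|\omega_k|\,(\nu\Delta\xi+u_k\cdot\nabla\xi)\qquad(0\le\xi\in C_c^\infty(\Omega)). \tag{19}$$

Fix $R_0\ge1$ so that the obstacles lie in $\{\rho<R_0\}$. Put $\zeta_m=1-|x|^m$, and take $\xi=\chi_{R_0}\zeta_m(1-\chi_R)$ in (19). Since $\zeta_m\le C_m/\lambda$, we have $|\nabla\xi|\le C_m$ and $|\Delta\xi|\le C_m\lambda$, uniformly in $R$. As $\lambda\omega_k$ and $u_k$ lie in $L^2$, we may let $R\to\infty$.

Now discard the term containing $\Delta\zeta_m\le0$, and let $m\to\infty$ with $k$ fixed. Dominated convergence applies on the right, because $|\nabla\zeta_m|\le C\lambda$, $\nabla\zeta_m\to0$ pointwise, and $\lambda|\omega_k||u_k|\in L^1$. We conclude that (19) holds for $\xi=\chi_{R_0}$.

The derivatives of $\chi_{R_0}$ have compact support, so the right side is at most $CJ_k^2$, with $C$ independent of $k$. Using Cauchy–Schwarz on $\{\rho\le 2R_0\}$, we obtain
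$$\int\lambda^2|\omega_k|\le CJ_k^2. \tag{20}$$

Next, suppose that $\xi$ is smooth, vanishes for $\rho\le R_0$, and satisfies
$$|\xi|\le C\rho,\qquad|\nabla\xi|\le C\lambda,\qquad|\Delta\xi|\le C\lambda^2. \tag{21}$$
By (4), the compactly supported functions $(1-\chi_R)\xi$ satisfy (21) uniformly in $R$. If $\xi\ge0$, then (19) extends to $\xi$, by monotone convergence on the left and by (20) and dominated convergence on the right.

Take $\xi=\rho\chi_{R_0}$ and use $|h_k|\le C\lambda$. This gives
$$\int\rho\,\lambda^2|\omega_k|\le C\int\big(\lambda^2|\omega_k|+\lambda|\omega_k||Z_k+w_k|\big)\le CJ_k^2. \tag{22}$$

**Step 3: verification of $(*)$.** By (20), (22) and the same cutoff argument, we may test (18) with any $\xi$ as in (21). Take $\xi=\chi_R\psi_k$ with $R\ge R_0$:
$$\int\omega_k\,u_k\cdot\nabla\xi=\nu\kappa\int\lambda^2\omega_k\xi-\nu\int\omega_k\Delta\xi .$$

Since $\Delta\psi_k=0$ and $h_k\cdot\nabla\psi_k=0$, both $\Delta\xi$ and $h_k\cdot\nabla\xi$ are supported in $\{R\le\rho\le2R\}$. For fixed $R$ they are bounded uniformly in $k$. Also $|\nabla\xi|\le C\lambda$, and $Z_k$ is bounded in $H^1$.

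The left side is therefore $T(w_k,w_k,\nabla^\perp\xi)+O_R(J_k)$. By (22), the right side has absolute value at most $C\delta(R)J_k^2+O_R(J_k)$. Hence
$$\limsup_k\big|T(v_k,v_k,\nabla^\perp(\chi_R\psi_k))\big|\le C\delta(R).$$

On the other hand, (3) gives
$$T\big(v_k,v_k,\nabla^\perp((1-\chi_R)\psi_k)\big)\to T\big(v,v,\nabla^\perp((1-\chi_R)\psi)\big).$$
This limit differs from $T(v,v,h)$ by at most $C\int_{\rho>R}\lambda|\omega_v||v|$. Letting $R\to\infty$ shows that $T(v_k,v_k,h_k)\to T(v,v,h)$.

Together with (3) for $Z_k$, this proves $(*)$. Therefore $w_k$ is bounded.

**Step 4: the limit.** Take a subsequence with $w_k\rightharpoonup w$ in $V$, and put $u=h+Z+w$. Local compactness lets us pass to the limit in the weak equation for each $\varphi\in\mathcal V$. So $u$ solves (NS), $z=u-h\in H^1$, and $\gamma z=\mu$.

To prove decay, take geodesic unit balls whose centres tend to infinity. Move each by an orientation-preserving isometry to the ball centred at $0$. On this fixed ball, the transported fields satisfy $z\to0$ in $W^{1,2}$, and $u$ is bounded in $L^4$. Hence $\omega_u\to0$ in $L^2$ and $\omega_uu\to0$ in $L^{4/3}$.

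Interior estimates for the vorticity equation (18) give $\omega_u\to0$ in $W^{1,4/3}_{loc}\subset L^4_{loc}$. The system $\operatorname{div}z=0$, $\operatorname{curl}z=\lambda^2\omega_u$ then gives $z\to0$ in $W^{1,4}_{loc}\subset L^\infty_{loc}$. Thus $|u-h|_g\to0$ at infinity. ∎
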